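\documentclass[final,3p,times,authoryear]{elsarticle}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbf{R}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cco}{\overline{\mathrm{con}}\,}

\begin{document}

\begin{frontmatter}

\title{Graphon games and the existence of equilibria without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graphon game is known to have a Nash equilibrium when strategy sets are convex and utility functions are quasi-concave. \cite{Otsuka2025} asked for which graphons these two assumptions can be removed. We answer with a condition on the graphon alone, which we call \textit{balancedness}. The graphon may be directed, the agents may form any finite measure space, and convexity may be dropped on any prescribed coalition. Balancedness in a separable Banach space $E$ gives an equilibrium in every game with strategy space $E$. Conversely, if it fails, some game with strategy space $E\oplus\R$ has no equilibrium. The condition is therefore necessary and sufficient for each infinite-dimensional strategy space, and for the class of all finite-dimensional ones. The extra dimension cannot be omitted in general. For an undirected graphon on an atomless space, all games with finitely many actions have pure equilibria if and only if every coalition can be split into two parts that have the same influence on almost every agent. Finally, for each $d$ there is an undirected graphon on which all games in $\R^d$ have equilibria but some game in $\R^{d+1}$ has none.
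\end{abstract}

\begin{keyword}
Graphon game \sep Network game \sep Continuum of agents \sep Existence of equilibria \sep Purification \sep Lyapunov's theorem
\JEL C62, C72
\end{keyword}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

Many decisions made on social networks are discrete or otherwise nonconvex. People adopt a technology or do not, choose one of several platforms, or pay a fixed cost before exerting effort. Graphon games, due to \cite{Parise2023}, model a large network by a continuum of agents and a kernel $W$ with values in $[0,1]$. When the strategy profile is $f$, agent $t$ responds to the local aggregate $\int W(t,s)f(s)\,d\mu(s)$.

The main theorem of \cite{Otsuka2025} gives a Nash equilibrium for every graphon and every separable Banach strategy space, provided that strategy sets are convex and utility functions are quasi-concave. In games with a continuum of agents, one expects the continuum itself to supply convexity. It does so when $W\equiv1$ and the strategy space is finite-dimensional. In a network, however, different agents observe different averages, and together these averages may reveal the entire profile. Two questions arise, the first of which is left open in the concluding section of that paper:
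\begin{enumerate}
\item On which graphons does every game have an equilibrium when convexity and quasi-concavity are dropped?
\item How does the answer depend on the strategy space?
\end{enumerate}

Our first result concerns a graphon $W$ and a coalition $N$ of agents who are exempt from the convexity assumptions. Roughly, $(W,N)$ is \textit{balanced} in $E$ if two conditions hold. No atom of $N$ influences itself through the network. Moreover, any bounded assignment of vectors in $E$ to the negligible agents of $N$ can be given signs so that it becomes invisible to a self-contained group of agents. Theorem \ref{thm:main} states that balancedness in $E$ guarantees equilibria for strategy space $E$, and that it is necessary for equilibria to be guaranteed in $E\oplus\R$. The case $N=\emptyset$ is the theorem of \cite{Otsuka2025}, without its countable generation assumption. The case in which $N$ contains all agents answers the first question for each infinite-dimensional strategy space and for the class of all finite-dimensional ones.

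Our second group of results makes the condition explicit. In infinite dimensions, it says that $N$ contains no recurrent atom and no recurrent atomless coalition that is essentially countably generated. For undirected graphons and finitely many actions, it is the Lyapunov property of the graphon operator. We also show that the class of graphons that guarantee equilibria shrinks strictly with every added dimension, and that the extra dimension in Theorem \ref{thm:main} is needed.

Section \ref{sec:lit} discusses earlier work, and Section \ref{sec:def} fixes the notation. Section \ref{sec:existence} states the existence theorem and its converse. Section \ref{sec:char} gives the explicit characterizations, and Section \ref{sec:conclusion} records what remains open. The longer proofs are in the Appendix.

\section{Related literature}\label{sec:lit}

\cite{Schmeidler1973} proved that nonatomic games with finitely many actions have mixed equilibria, and pure ones when payoffs depend on others only through the average action. He also observed that pure equilibria can fail to exist under more general dependence. \cite{Rath1992} treated compact action sets in Euclidean space. \cite{Balder2002} gave general existence theorems that combine convexity for some agents with purification for others. Our first step, the existence of a convexified equilibrium, belongs to this tradition. We claim no novelty for it, nor for the removal of countable generation by itself.

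Purification can fail in infinite dimensions. \cite{KRS1997} constructed games on the Lebesgue interval without pure equilibria. In these games, best responses oscillate across agents more and more rapidly as the aggregate approaches a target. We borrow this idea. Existence is restored on richer spaces of agents \citep{KhanSun1999}, and saturation is necessary and sufficient \citep{KeislerSun2009,SunZhang2015}. The related condition of nowhere equivalence is studied by \cite{HeSunSun2017} and, without countable generation, by \cite{Otsuka2025b}. These results characterize the space of agents, and all agents in them observe a common statistic. Here the network is given, and each agent observes only one local average. An agent whose own average is on target cannot tell that other averages are not, so the earlier counterexamples do not carry over. We overcome this by using one coordinate of the strategy to transmit an alarm through the network.

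The analytic background is the theory of Lyapunov's convexity theorem in infinite dimensions. \cite{KingmanRobertson1968} and \cite{Knowles1975} characterized its validity by the failure of injectivity on every nonnull set. We use the extreme point argument of \cite{Lindenstrauss1966} several times. The equivalence of (iii) and (iv) in Theorem \ref{thm:finite} and Lemma \ref{lem:saturated} are instances of this known theory; for the latter, see \cite{Podczeck2008}.

The closest works are \cite{Otsuka2025} and \cite{RokadeParise}. Both prove existence for general graphons under convexity, and the latter also studies finite strategy sets on stochastic block models. We are not aware of an earlier necessary and sufficient condition on the graphon, even for undirected graphons and finitely many actions.

\section{Notations and definitions}\label{sec:def}

\subsection{Preliminaries}\label{sec:prelim}

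Throughout, $(T,\Sigma,\mu)$ is a complete finite measure space and $E$ is a separable real Banach space. We normalize $\mu(T)=1$, which only rescales aggregates. A \textit{coalition} is a member of $\Sigma$. Relations between coalitions, and between functions, are understood up to null sets. A coalition $A$ is \textit{essentially countably generated} if $L^1(A)$ is separable. A \textit{sign function} is a measurable function with values in $\{-1,1\}$. We write $\cco X$ for the closed convex hull of $X$, and $\mathcal S^1_\Gamma$ for the set of Bochner integrable selections of a correspondence $\Gamma$.

We use the measurable projection and selection theorems, and the fact that closed convex hulls preserve the graph measurability of closed-valued correspondences \citep[Chapter III]{CastaingValadier1977}. We also use the following two results.
\begin{itemize}
\item \textit{Diestel's theorem} \citep[see][]{Yannelis1991,DRS1993}. If $\Gamma$ is graph measurable and integrably bounded, with nonempty, convex and weakly compact values, then $\mathcal S^1_\Gamma$ is nonempty, convex and weakly compact in $L^1(\mu,E)$.
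\item \textit{Lyapunov's theorem}. Let $A$ be atomless and let $F:A\to\R^n$ be integrable. For each measurable $p:A\to[0,1]$ there is an indicator $\chi$ with $\int_A\chi F\,d\mu=\int_ApF\,d\mu$. By repeated halving, there is also a measurable $\tau:A\to[0,1]$ with $\int_{\{\tau\le\lambda\}}F\,d\mu=\lambda\int_AF\,d\mu$ for all $\lambda\in[0,1]$.
\end{itemize}

\subsection{Graphon games}

A \textit{graphon} is a $\Sigma\otimes\Sigma$-measurable function $W:T\times T\to[0,1]$. It is \textit{undirected} if it is symmetric. For integrable $f$ and a coalition $D$, put
\[
\W f(t)=\int_TW(t,s)f(s)\,d\mu(s)\quad(t\in T),\qquad
\W_Df(t)=\int_DW(t,s)f(s)\,d\mu(s)\quad(t\in D).
\]

\begin{definition}
A \textit{graphon game} on $W$ with strategy space $E$ consists of a correspondence $S$ from $T$ to $E$, with graph $G_S$, and a utility function $U:G_S\times E\to\R$. Its best response correspondence is
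\[
B(t,e)=\operatorname*{argmax}_{a\in S(t)}U(t,a,e).
\]
A \textit{Nash equilibrium} is a profile $f\in\mathcal S^1_S$ with $f(t)\in B(t,\W f(t))$ for a.e.\ $t$.
\end{definition}

This is the definition of \cite{Otsuka2025}. Equilibria are in pure strategies, and every agent, including an atom, takes the aggregate as given. Network games are the case of finite $T$.

\subsection{Autonomous and recurrent coalitions}

For a coalition $A$, the agents who influence $A$ and the agents who observe $A$ form the sets
\[
I(A)=\Big\{s:\int_AW(t,s)\,d\mu(t)>0\Big\},\qquad O(A)=\{t:\W\one_A(t)>0\}.
\]
The iterates of $O$ satisfy $O^n(A)=\{\W^n\one_A>0\}$.

\begin{definition}
A coalition $D\subset C$ is \textit{autonomous in} $C$ if $W=0$ a.e.\ on $D\times(C\setminus D)$, that is, if $I(D)\cap C\subset D$. A nonnull coalition $A$ is \textit{recurrent} if $A\subset\bigcup_{n\ge1}O^n(A)$.
\end{definition}

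Countable unions and intersections of coalitions that are autonomous in $C$ are autonomous in $C$. If $D'$ is autonomous in $D$ and $D$ is autonomous in $C$, then $D'$ is autonomous in $C$. An atom $A$ is recurrent exactly when $\int_A\W^n\one_A\,d\mu>0$ for some $n\geq1$, or equivalently when it meets some $I^n(A)$ in a nonnull set. In a finite network, this means that it lies on a directed cycle, possibly a loop.

\section{Existence results}\label{sec:existence}

Fix a coalition $N$. Let $N_0$ be its atomless part, obtained by deleting its at most countably many atoms. We consider the following assumptions.
\begin{enumerate}
\item[A.1] $S$ is graph measurable and integrably bounded, and each $S(t)$ is nonempty and weakly compact.
\item[A.2] Each $U(t,\cdot,\cdot)$ is continuous on $S(t)\times E$ for the weak topologies, and each $U(\cdot,\cdot,e)$ is measurable on $G_S$.
\item[A.3] For $t\notin N$, the set $S(t)$ is convex and $U(t,\cdot,e)$ is quasi-concave for all $e$.
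\end{enumerate}

\begin{definition}
The pair $(W,N)$ is \textit{$E$-solvable} if every game on $W$ with strategy space $E$ that satisfies A.1--A.3 has a Nash equilibrium. It is \textit{$E$-balanced} if the following two conditions hold.
\begin{enumerate}
\item[B.1] $N$ contains no recurrent atom.
\item[B.2] For every nonnull coalition $C$ and every bounded measurable $v:T\to E$ that vanishes outside $N_0$, there are a nonnull coalition $D$ autonomous in $C$ and a sign function $\eps$ such that $\W_D(\eps v)=0$ a.e.\ on $D$.
\end{enumerate}
When $N=T$, we apply these terms to $W$ itself.
\end{definition}

Balancedness involves neither strategy sets nor utility functions. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $W$ be a graphon, $N$ a coalition, and $E$ a separable Banach space.
\begin{enumerate}
\item[(i)] If $(W,N)$ is $E$-balanced, then it is $E$-solvable.
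\item[(ii)] If $(W,N)$ is $(E\oplus\R)$-solvable, then it is $E$-balanced.
\end{enumerate}
\end{theorem}
\begin{proof}
See Sections \ref{sec:suff} and \ref{sec:nec}.
\end{proof}

Every pair $(W,\emptyset)$ is balanced, so part (i) contains Theorem 4.1 of \cite{Otsuka2025}. The two parts together give exact characterizations.

\begin{corollary}\label{cor:finite-dim}
$(W,N)$ is $\R^d$-solvable for every $d$ if and only if it is $\R^d$-balanced for every $d$.
\end{corollary}

\begin{corollary}
Let $T$ be finite with no null points, and let $E\ne\{0\}$. Then $(W,N)$ is $E$-solvable if and only if no member of $N$ lies on a directed cycle.
\end{corollary}
\begin{proof}
Here $N_0=\emptyset$, so B.2 always holds. Moreover, $E$ is isomorphic to $H\oplus\R$ for any closed hyperplane $H$.
\end{proof}

\begin{example}
Let $\mu$ be atomless and $W(t,s)=\sum_{k=1}^na_k(t)b_k(s)$ with bounded measurable $b_k$. Lyapunov's theorem, applied to the functions $b_kv$, gives B.2 in $\R^d$ with $D=C$. Thus $W$ is $\R^d$-solvable for every $d$.
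\end{example}

\begin{example}
Let $T$ be the Lebesgue interval. If $W$ vanishes outside $(\frac12,1]\times[0,\frac12]$, then $W$ is $E$-balanced for every $E$. Indeed, take $D=C\cap[0,\frac12]$ if this set is nonnull, and $D=C$ otherwise. This holds even when the second half of the agents can jointly identify the profile of the first half.

In contrast, let $W(t,s)=\one_{\{s<t\}}$. The coalitions autonomous in $T$ are the initial intervals, and $\int_0^t\eps\,d\mu$ cannot vanish for all small $t$. Hence $W$ is not $\R$-balanced, although it has no directed cycles.
\end{example}

\section{Characterization of solvable graphons}\label{sec:char}

\subsection{Infinite-dimensional strategy spaces}

Let $N_c$ be the union of a maximal disjoint family of nonnull, essentially countably generated subcoalitions of $N_0$, and put $N_s=N_0\setminus N_c$. The family is countable, so $N_c$ is essentially countably generated. The space $L^1(A)$ is nonseparable for every nonnull $A\subset N_s$. Thus $N_s$ is the saturated part of $N$.

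\begin{theorem}\label{thm:infinite}
For every infinite-dimensional separable Banach space $E$, the following are equivalent.
\begin{enumerate}
\item[(i)] $(W,N)$ is $E$-solvable.
\item[(ii)] $(W,N)$ is $E$-balanced.
\item[(iii)] $N$ contains no recurrent atom, and $N_c$ contains no recurrent coalition.
\end{enumerate}
\end{theorem}
\begin{proof}
Conditions (ii) and (iii) are equivalent by Lemma \ref{lem:infinite}, and (ii) implies (i) by Theorem \ref{thm:main}. Assume (i), and write $E\cong H\oplus\R$. By Theorem \ref{thm:main}, $(W,N)$ is $H$-balanced. Since $H$ is infinite-dimensional, Lemma \ref{lem:infinite} gives (iii).
\end{proof}

\begin{corollary}
Let $W$ be undirected and $E$ infinite-dimensional. Then $(W,N)$ is $E$-solvable if and only if $W=0$ a.e.\ on $T\times(N\setminus N_s)$.
\end{corollary}
\begin{proof}
If $W$ vanishes there, no subcoalition of $N\setminus N_s$ is recurrent. Otherwise there is a nonnull $A$, either an atom of $N$ or a subset of $N_c$, on which $\W\one_T>0$. Put $A'=A\setminus O^2(A)$. By symmetry,
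\[
\|\W\one_{A'}\|_2^2\le\int_{A'}\W^2\one_A\,d\mu=0.
\]
Hence $\int_{A'}\W\one_T\,d\mu=0$, so $A'$ is null and $A$ is recurrent.
\end{proof}

On the Lebesgue interval, $N_s$ is null. For undirected graphons on that space and infinite-dimensional $E$, convexity can therefore be dropped only for isolated agents. For $W\equiv1$ and $N=T$, we recover the saturation criterion of \cite{SunZhang2015} in the present model.

\subsection{Undirected graphons}

In the rest of this section, $\mu$ is atomless and $N=T$. For undirected graphons, autonomous coalitions can be removed from the condition.

\begin{lemma}\label{lem:undirected}
For an undirected graphon $W$, the following are equivalent.
\begin{enumerate}
\item[(a)] $W$ is $E$-balanced.
\item[(b)] For every bounded measurable $v:T\to E$, there is a sign function $\eps$ with $\W(\eps v)=0$.
\item[(c)] For every nonzero bounded measurable $v:T\to E$, there is $\varphi\in L^\infty(\mu)$ such that $\varphi v$ is nonzero and $\W(\varphi v)=0$.
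\end{enumerate}
If (b) fails for $v$, then B.2 fails for the same $v$ and some $C$.
\end{lemma}

\begin{theorem}\label{thm:finite}
For an undirected graphon $W$, the following are equivalent.
\begin{enumerate}
\item[(i)] Every game on $W$ that satisfies A.1--A.2, and whose strategy sets lie in a common finite set, has a Nash equilibrium.
\item[(ii)] Every game on $W$ that satisfies A.2 and has the common strategy set $\{(0,0),(1,0),(0,1)\}$ has a Nash equilibrium.
\item[(iii)] Every coalition $A$ has a partition into coalitions $A^+,A^-$ with $\W\one_{A^+}=\W\one_{A^-}$.
\item[(iv)] There is no nonnull coalition $A$ such that $\W$ is injective on $L^\infty(A)$.
\end{enumerate}
\end{theorem}

An undirected graphon is \textit{positive semidefinite} if $\int\varphi\,\W\varphi\,d\mu\ge0$ for all $\varphi\in L^2(\mu)$. For such graphons no extra dimension is needed.

\begin{proposition}\label{prop:psd}
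A positive semidefinite graphon is $\R^d$-solvable if and only if it is $\R^d$-balanced. For such a graphon, the strategy set in Theorem \ref{thm:finite}(ii) may be replaced by $\{0,1\}$.
\end{proposition}

These three statements are proved in Section \ref{sec:proof-undirected}.

\begin{example}
On the Lebesgue interval, let $W(t,s)=\sum_{n\in\Lambda}c_n(ts)^n$, where $\Lambda$ is a set of positive integers, $c_n>0$ and $\sum c_n\le1$. The conditions of Theorem \ref{thm:finite} hold if and only if
\[
\sum_{n\in\Lambda}\frac1n<\infty .
\]
Indeed, $\W\varphi=0$ means that $\varphi$ annihilates the space $\mathcal P$ spanned by the functions $s^n$, $n\in\Lambda$. So (iv) says that $\mathcal P$ is not dense in $L^1(A)$ for any nonnull $A$. If the sum diverges, $\mathcal P$ is dense in $L^1(\mu)$ by M\"untz's theorem.

If the sum converges, \cite{BorweinErdelyi1997} prove that $\sup_{[0,\varrho]}|p|\le c\sup_{A'}|p|$ for all $p\in\mathcal P$ and all $A'\subset[\varrho,1]$ with $\mu(A')\ge\delta>0$, where $c$ depends only on $\Lambda$ and $\delta$. Given a nonnull $A$, choose $\varrho$ so that $A_1=A\cap[0,\varrho]$ and $A_2=A\cap[\varrho,1]$ are nonnull. On at least half of $A_2$ we have $|p|\le2\|p\|_{L^1(A_2)}/\mu(A_2)$. Hence $\sup_{A_1}|p|\le c'\|p\|_{L^1(A_2)}$, and $\one_{A_1}$ is not in the closure of $\mathcal P$ in $L^1(A)$.

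Thus pure equilibria can be guaranteed on analytic graphons of infinite rank in which no two agents have the same neighborhood. When the sum diverges, Proposition \ref{prop:psd} gives a two-action game with no equilibrium.
\end{example}

\subsection{The role of the dimension}

Neither implication in Theorem \ref{thm:main} can be reversed in general. Both of the following graphons are defined on the Lebesgue interval.

\begin{proposition}\label{prop:hierarchy}
For every $d\ge1$, there is a positive semidefinite graphon that is $\R^d$-balanced, and hence $\R^d$-solvable, but is not $\R^{d+1}$-solvable.
\end{proposition}
\begin{proof}
See Section \ref{sec:proof-hierarchy}.
\end{proof}

\begin{proposition}\label{prop:gap}
There is a directed graphon that is $\R$-solvable but not $\R$-balanced. On this graphon, every two-action game with strategy set $\{0,1\}$ that satisfies A.2 has a Nash equilibrium, while some three-action game in $\R^2$ satisfying A.1--A.2 has none.
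\end{proposition}
\begin{proof}
See Section \ref{sec:proof-gap}.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

We have characterized the graphons on which convexity can be dropped for each infinite-dimensional strategy space, for the class of finite-dimensional strategy spaces, and, in the undirected atomless case, for finite action sets. For a single fixed finite dimension, our necessary condition and our sufficient condition differ by one dimension:
\[
\R^d\text{-balanced}\ \Longrightarrow\ \R^d\text{-solvable}\ \Longrightarrow\ \R^{d-1}\text{-balanced}.
\]
The first arrow is an equivalence for positive semidefinite graphons on atomless spaces, and Proposition \ref{prop:gap} shows that it is not an equivalence for directed graphons. We do not know whether it is one for all undirected graphons. We also do not have an exact criterion for directed graphons in a fixed finite dimension.

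\section{Appendix}

\subsection{Relaxed equilibria}

Consider a game that satisfies A.1--A.3. By Berge's theorem, $B(t,\cdot)$ has nonempty weakly compact values and is weakly upper hemicontinuous. By Krein's theorem, $\cco S(t)$ is weakly compact. Hence $\mathcal X=\mathcal S^1_{\cco S}$ is weakly compact by Diestel's theorem. For $g\in\mathcal X$, put
\[
\Phi(g)=\{h\in\mathcal X:h(t)\in\cco B(t,\W g(t))\text{ for a.e. }t\}.
\]
A fixed point $g$ of $\Phi$ is a \textit{relaxed equilibrium}. It is \textit{pure} at $t$ if $g(t)\in B(t,\W g(t))$. By A.3, it is pure a.e.\ outside $N$. To \textit{freeze} an integrable function $g$ on a coalition $D$ is to replace $S(t)$ by $\{g(t)\}$, and $U(t,\cdot,\cdot)$ by $0$, for $t\in D$. Freezing preserves A.1--A.3.

The proof of the first lemma follows \cite{Otsuka2025}, with the Eberlein--\v Smulian theorem in place of metrizability.

\begin{lemma}\label{lem:relaxed}
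$\Phi$ has nonempty convex values and a weakly closed graph. In particular, relaxed equilibria exist and form a weakly compact set.
\end{lemma}
\begin{proof}
Approximating $\W g$ by simple functions shows that $U(t,a,\W g(t))$ is measurable on $G_S$. Its maximum over $a$ is measurable by the projection theorem. Thus $t\mapsto B(t,\W g(t))$ is graph measurable, and $\Phi(g)$ is nonempty. It is clearly convex.

By the Eberlein--\v Smulian theorem, it suffices to show that the graph is sequentially closed. Let $h_n\in\Phi(g_n)$, with $g_n\to g$ and $h_n\to h$ weakly. Then $\W g_n(t)\to\W g(t)$ weakly for every $t$. By Mazur's theorem, there are convex combinations of $\{h_k:k\ge n\}$ that converge to $h$ a.e.\ in norm as $n\to\infty$. For a.e.\ $t$ and every $x^*\in E^*$, upper hemicontinuity gives
\[
x^*(h(t))\le\limsup_n\,\max x^*\big(B(t,\W g_n(t))\big)\le\max x^*\big(B(t,\W g(t))\big).
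\]
Hence $h\in\Phi(g)$. The Kakutani--Fan--Glicksberg theorem yields a fixed point.
\end{proof}

\begin{lemma}\label{lem:atoms}
Under B.1, there is a relaxed equilibrium that is pure a.e.\ outside $N_0$.
\end{lemma}
\begin{proof}
Let $A_1,A_2,\dots$ be the atoms of $N$. We show by induction on $n$ that every game satisfying A.1--A.3 has a relaxed equilibrium that is pure on $A_1,\dots,A_n$. The case $n=0$ is Lemma \ref{lem:relaxed}.

Let $g$ be a relaxed equilibrium that is pure on $A_1,\dots,A_{n-1}$, and put $D=\bigcup_{k\ge1}I^k(A_n)$. Then $I(D\cup A_n)\subset D$, and $D\cap A_n$ is null by B.1. Freeze $g$ on $D$, and freeze a selection of $B(t,\W g(t))$ on $A_n$. The induction hypothesis gives a relaxed equilibrium $g'$ of the new game that is pure on $A_1,\dots,A_{n-1}$. Since $\W g'=\W g$ on $D\cup A_n$, the profile $g'$ is a relaxed equilibrium of the original game, and it is pure on $A_1,\dots,A_n$.

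If there are infinitely many atoms, take a weakly convergent subsequence of the profiles $g_n$ so obtained. Its limit $g$ is a relaxed equilibrium. Measurable functions are a.e.\ constant on an atom, so along this subsequence $g_n(t)\to g(t)$ weakly for a.e.\ $t\in A_k$. Since $B(t,\cdot)$ has a weakly closed graph, $g$ is pure on every $A_k$.
\end{proof}

\begin{lemma}\label{lem:countable}
The maps $t\mapsto W(t,\cdot)$ and $s\mapsto W(\cdot,s)$ are measurable and take values in a separable subspace of $L^1(\mu)$. There is a countable family $\mathcal U$ of coalitions such that every set $I(D)$ is a union of members of $\mathcal U$.
\end{lemma}
\begin{proof}
$W$ is $\Sigma_0\otimes\Sigma_0$-measurable for some countably generated $\Sigma_0\subset\Sigma$. The space $L^1(\Sigma_0)$ is separable, and the distance from a row or a column to a fixed element is measurable by Fubini's theorem. The set $I(D)$ is the preimage of the open set $\{w:\int_Dw\,d\mu>0\}$ under $s\mapsto W(\cdot,s)$. Let $\mathcal U$ consist of the preimages of the members of a countable base.
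\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(i)}\label{sec:suff}

We first pass from signs to arbitrary mixing weights. Iterating B.2 directly does not work, because the successive autonomous coalitions may shrink to a null set. We use a diagonal argument instead.

\begin{lemma}\label{lem:weights}
Assume B.2. Let $C$ be nonnull, let $v\in L^1(\mu,E)$ vanish outside $N_0$, and let $p:T\to[0,1]$ be measurable. Then there are a nonnull $D$ autonomous in $C$ and an indicator $\chi$ such that $\W_D((\chi-p)v)=0$.
\end{lemma}
\begin{proof}
Suppose not. Let $\mathcal D$ be the family of nonnull coalitions autonomous in $C$. Call a measurable $q:D\to[0,1]$ \textit{admissible} on $D\in\mathcal D$ if $\W_D((q-p)v)=0$. The function $p$ is admissible, and admissibility is inherited by smaller members of $\mathcal D$. By our supposition, the set
\[
M(q)=\{s\in D:0<q(s)<1,\ v(s)\ne0\}
\]
is nonnull for every admissible $q$.

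Call an admissible $q$ \textit{rigid} if the conditions $|\varphi|\le\min(q,1-q)$ and $\W_D(\varphi v)=0$ imply $\varphi v=0$ on $D$. Given an admissible $q$, the admissible functions that agree with $q$ outside $M(q)$ form a nonempty, convex, weak$^*$ compact subset of $L^\infty(D)$. Any extreme point $q'$ of this set satisfies $M(q')\subset M(q)$. It is also rigid, since $q'\pm\varphi\one_{\{v\ne0\}}$ belong to the set for every $\varphi$ as above.

\textit{Case 1: $\mathcal D$ has a minimal member $D_0$.} Take a rigid $q$ on $D_0$, and put $h=\min(q,1-q)$ on $D_0$ and $h=0$ elsewhere. Apply B.2 to the coalition $D_0$ and the function $hv/(1+\|v\|)$. By minimality, the resulting coalition is $D_0$ itself. Then $\varphi=\eps h/(1+\|v\|)$ contradicts rigidity.

\textit{Case 2: $\mathcal D$ has no minimal member.} Then every $D\in\mathcal D$ contains members of $\mathcal D$ of arbitrarily small measure. To see this, suppose that their measures are bounded away from zero. Choose a decreasing sequence in $\mathcal D$, starting at $D$, whose $(n+1)$th term has measure within $1/n$ of the infimum over the members contained in its $n$th term. The intersection would be a minimal member.

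There is a sequence $F_1,F_2,\dots$ in $\mathcal D$ such that every $D\in\mathcal D$ contains some $F_k$. Indeed, $I(D)\cap C$ is nonnull, since otherwise $\W_D=0$ and $\chi=0$ would do. It lies in $D$, and by Lemma \ref{lem:countable} it contains a nonnull set $G\cap C$ with $G\in\mathcal U$. So we may enumerate, with repetitions if necessary, the smallest members of $\mathcal D$ that contain the nonnull sets $G\cap C$, $G\in\mathcal U$.

We now construct $D_k\in\mathcal D$ with $D_k\subset F_k$, and a rigid $q_k$ on $D_k$. Writing $M_k=M(q_k)$, we require that for all $j<k$,
\begin{equation}\label{eq:laminar}
\mu(D_k)\le2^{-k}\mu(M_j),\qquad\text{and either $D_k\cap D_j$ is null, or $D_k\subset D_j$ and $M_k\subset M_j$.}
\end{equation}
At step $k$, start from $F_k$. For $j=1,\dots,k-1$ in turn, intersect the current set with $D_j$ whenever the intersection is nonnull. Choose a sufficiently small $D_k\in\mathcal D$ inside the result. Let $j<k$ be the largest index with $D_k\subset D_j$. Obtain $q_k$ by the extreme point argument from the restriction of $q_j$ to $D_k$, or from $p$ if there is no such index. If $D_k\subset D_i$ with $i<j$, then $D_j$ meets $D_i$, and so $M_k\subset M_j\subset M_i$. Thus \eqref{eq:laminar} holds.

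Define
\[
h(s)=\inf\{\min(q_k(s),1-q_k(s)):k\text{ such that }s\in D_k\},
\]
with $h=0$ outside $\bigcup_kD_k$. By \eqref{eq:laminar}, the set $M_k\setminus\bigcup_{l>k}D_l$ is nonnull, and $hv\ne0$ on it. Apply B.2 to $C$ and $hv/(1+\|v\|)$. The resulting coalition contains some $F_k$, and hence $D_k$. Since $D_k$ is autonomous, $\varphi=\eps h/(1+\|v\|)$ satisfies $\W_{D_k}(\varphi v)=0$. This contradicts the rigidity of $q_k$.
\end{proof}

The next two lemmas handle infinite dimensions.

\begin{lemma}\label{lem:saturated}
Let $A\subset N_s$, let $\Gamma$ be as in Diestel's theorem, and let $g\in\mathcal S^1_\Gamma$. There is a measurable $f$ on $A$ such that $f(s)$ is an extreme point of $\Gamma(s)$ a.e.\ and $\W((f-g)\one_A)=0$.
\end{lemma}
\begin{proof}
The selections $f$ of $\Gamma$ on $A$ with $\W((f-g)\one_A)=0$ at every point form a nonempty, convex, weakly compact set. Let $f$ be an extreme point of this set. Suppose that $f(s)$ is not extreme in $\Gamma(s)$ on a nonnull set $A'$. Select a measurable $u$ on $A'$ with $0<\|u\|\le1$ and $f\pm u\in\Gamma$. Let $(x_j^*)$ be a sequence in $E^*$ that separates points. By Lemma \ref{lem:countable}, the functions $W(t,\cdot)\,x_j^*(u(\cdot))$ lie in a separable subspace of the nonseparable space $L^1(A')$. Hence some nonzero $\varphi\in L^\infty(A')$ with $|\varphi|\le1$ annihilates all of them. Then $f\pm\varphi u$ contradict the extremality of $f$.
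\end{proof}

\begin{lemma}\label{lem:infinite}
If $E$ is infinite-dimensional, the following are equivalent.
\begin{enumerate}
\item[(a)] B.2 holds.
\item[(b)] Every nonnull $C$ contains a nonnull $D$ autonomous in $C$ such that $W=0$ a.e.\ on $D\times(D\cap N_c)$.
\item[(c)] $N_c$ contains no recurrent coalition.
\end{enumerate}
\end{lemma}
\begin{proof}
(a)$\implies$(b): Choose a biorthogonal sequence $(x_n,x_n^*)$ with $\|x_n\|=1$, and a sequence $(G_n)$ that is dense in the measure algebra of $N_c$. Put $v=\sum_n2^{-n}\one_{G_n}x_n$. If $\varphi\in L^\infty(N_c)$ and $\int\varphi v\,d\mu=0$, then $\int_{G_n}\varphi\,d\mu=0$ for all $n$, so $\varphi=0$. Take $D$ and $\eps$ from B.2, and apply this to $\varphi=W(t,\cdot)\eps\one_{D\cap N_c}$ for a.e.\ $t\in D$.

(b)$\implies$(a): Choose the signs on $D\cap N_s$ by Lemma \ref{lem:saturated}, with $g=0$ and $\Gamma(s)$ the segment $[-v(s),v(s)]$. Choose them arbitrarily elsewhere.

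(b)$\implies$(c): Suppose that $A\subset N_c$ is recurrent. Put $C=\bigcup_{n\ge1}O^n(A)\supset A$, and take $D$ from (b). Then $W=0$ on $D\times A$, so $D\cap O(A)$ is null. If $D\cap O^n(A)$ is null, then $O^n(A)\subset C\setminus D$, so $D\cap O^{n+1}(A)$ is null by autonomy. Hence $D$ is null, a contradiction.

(c)$\implies$(b): Put $A=C\cap N_c$ and $D=C\setminus\bigcup_{n\ge1}O^n(A)$. Since $A$ is null or not recurrent, $D$ is nonnull. Its members observe neither $A$ nor any $O^n(A)$, which gives (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
A \textit{partial equilibrium} is a pair $(D,f)$ such that $D$ is autonomous in $T$ and $f$ is a measurable function on $D$ with $f(t)\in B(t,\W_Df(t))$ a.e. Order partial equilibria by extension, up to null sets. Every chain has a countable cofinal subchain, whose union is an upper bound. So there is a maximal partial equilibrium $(D^*,f^*)$. Suppose that $C=T\setminus D^*$ is nonnull.

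Freeze $f^*$ on $D^*$, and let $g$ be a relaxed equilibrium of the resulting game as in Lemma \ref{lem:atoms}. Write $B(t)=B(t,\W g(t))$ for $t\in C$. It suffices to find a nonnull $D$ autonomous in $C$ and a selection $f$ of $B(\cdot)$ on $D$ with
\begin{equation}\label{eq:purify}
\W_Df=\W_Dg.
\end{equation}
Indeed, $f^*$ and $f$ then form a partial equilibrium on $D^*\cup D$, contrary to maximality.

Suppose first that $\dim E=d<\infty$. By Carath\'eodory's theorem and measurable selection, $g=\sum_{i=0}^dp_if_i$ on $C$. Here the $p_i\ge0$ are measurable with sum one, and the $f_i$ are selections of $B(\cdot)$ that equal $g$ outside $N_0$. Apply Lemma \ref{lem:weights} with
\[
v=(p_0+p_1)(f_1-f_0)\one_C,\qquad p=\frac{p_1}{p_0+p_1}\quad(\text{where }0/0=0).
\]
On the resulting coalition $D$, replace $p_0f_0+p_1f_1$ by $(p_0+p_1)\big((1-\chi)f_0+\chi f_1\big)$. This leaves the image under $\W_D$ unchanged and reduces the number of selections by one. Repeat the step with $D$ in place of $C$. After $d$ steps we obtain \eqref{eq:purify}.

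If $E$ is infinite-dimensional, take $D$ from Lemma \ref{lem:infinite}(b). Let $f=g$ on $D\setminus N_0$, and let $f$ be any selection of $B(\cdot)$ on $D\cap N_c$. On $D\cap N_s$, apply Lemma \ref{lem:saturated} to $\cco B(\cdot)$. By Milman's theorem, the extreme points of $\cco B(t)$ belong to $B(t)$. This gives \eqref{eq:purify}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(ii)}\label{sec:nec}

We begin with B.1. Suppose that $A\subset N$ is a recurrent atom. We construct a game that uses only the coordinate $\R$. The map
\[
f\mapsto\one_A+\tfrac12\one_{T\setminus A}\W f
\]
is a contraction on $L^\infty(\mu)$, and its fixed point $f_1$ has values in $[0,1]$. Since $f_1\ge\frac12\W f_1$ and $f_1\ge\one_A$, we have $\W f_1\ge2^{1-n}\W^n\one_A$ for all $n\ge1$. Thus the constant value $\kappa$ of $\W f_1$ on $A$ is positive. Give the agents outside $A$ the strategy set $[0,1]$ and the utility $-|a-e/2|$. Give the agents in $A$ the strategy set $\{0,1\}$ and the utility $a(\kappa/2-e)$. If the atom plays $c\in\{0,1\}$ in an equilibrium, the profile must be $cf_1$. The atom then observes $c\kappa$ and strictly prefers $1-c$. So there is no equilibrium.

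For B.2 we need responses that oscillate rapidly, uniformly over a compact family of signals.

\begin{lemma}\label{lem:oscillation}
Let $A$ be atomless. Let $\mathcal F$ be a totally bounded subset of $L^1(A)$ whose members satisfy $|w|\le1$. Let $\mathcal Y$ be a family of measurable functions $A\to[0,1]$ that is totally bounded in the supremum norm. Then there is $\psi:A\times[0,\infty)\to\R$, measurable in the first variable and continuous in the second, with the following property. If $y\in\mathcal Y$ satisfies $0<y\le m$ a.e., and $\eps$ is a sign function with $\eps(s)\psi(s,y(s))\ge0$ a.e., then
\[
\Big|\int_Aw\eps\,d\mu\Big|\le\frac m4\qquad\text{for all }w\in\mathcal F.
\]
\end{lemma}
\begin{proof}
Put $\delta_k=2^{-k-6}$ for $k\ge0$. We first find $\eta_k>0$ and a measurable $\theta_k:A\to(2^{-k},2^{1-k})$ such that
\begin{equation}\label{eq:threshold}
\mu(\{|y-\theta_k|\le\eta_k\})\le\delta_k\qquad\text{for all }y\in\mathcal Y.
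\end{equation}
Choose $L\ge1/\delta_k$ distinct points $c_1,\dots,c_L$ in $(2^{-k},2^{1-k})$, and let $\eta_k$ be less than a quarter of the smallest gap between them. Let $\{y_j\}$ be a finite $\eta_k$-net of $\mathcal Y$. By Lyapunov's theorem, partition $A$ into $P_1,\dots,P_L$ so that each part contains the fraction $1/L$ of each set $Z_{ij}=\{|y_j-c_i|\le2\eta_k\}$. Put $\theta_k=c_i$ on $P_i$. If $y$ is within $\eta_k$ of $y_j$, the measure in \eqref{eq:threshold} is at most $\sum_i\mu(P_i\cap Z_{ij})$. This sum is at most $1/L$, because the sets $Z_{ij}$ are disjoint for fixed $j$.

Next put $A_k(y)=\{\theta_{k+1}\le y<\theta_k\}$. For each $k$, take a finite $\min(\eta_k,\eta_{k+1})$-net $\{y'_i\}$ of $\mathcal Y$ and a finite $\delta_k$-net $\{w_j\}$ of $\mathcal F$. By Lyapunov's theorem, there is a sign function $r_k$ with $\int_{A_k(y'_i)}w_jr_k\,d\mu=0$ for all $i,j$. Define
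\[
\psi(s,x)=r_k(s)\min\{\theta_k(s)-x,\ x-\theta_{k+1}(s)\}\qquad\text{if }\theta_{k+1}(s)\le x\le\theta_k(s),
\]
and $\psi(s,x)=0$ if $x=0$ or $x\ge\theta_0(s)$. Since $|\psi(s,x)|\le x$, this function is continuous in $x$, including at $0$.

Let $y$ and $\eps$ be as in the statement. Fix $k$, and choose $y'_i$ within $\min(\eta_k,\eta_{k+1})$ of $y$. Outside the two sets in \eqref{eq:threshold} for $k$ and $k+1$, we have $\eps\one_{A_k(y)}=r_k\one_{A_k(y'_i)}$ a.e. Hence, for all $w\in\mathcal F$,
\[
\Big|\int_{A_k(y)}w\eps\,d\mu\Big|\le2(\delta_k+\delta_{k+1})+\delta_k=4\delta_k.
\]
The sets $A_k(y)$ partition $A$, and $A_k(y)$ is null unless $2^{-k}<2m$. Summing over these $k$ gives the bound $4\cdot2^{-6}\cdot4m=m/4$.
\end{proof}

Part (a) of the next proposition completes the proof of Theorem \ref{thm:main}(ii). Part (b) is used for finite action sets. If B.2 fails, we may always normalize $v$ as in the statement.

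\begin{proposition}\label{prop:counter}
Suppose that B.2 fails for $C$ and $v$, where $\|v\|\le1$ and $v=0$ outside $C$. In each of the following cases there is a game with strategy space $E\oplus\R$ that satisfies A.1--A.3 and has no Nash equilibrium. Its strategy sets are $\{(0,0)\}$ outside $C$, and for $t\in C$ they are
\begin{enumerate}
\item[(a)] $S(t)=\{0,2v(t)\}\times[0,1]$, in general;
\item[(b)] $S(t)=\{(0,0),(2v(t),0),(0,1)\}$, if $\mu$ is atomless and $N=T$.
\end{enumerate}
\end{proposition}
\begin{proof}
\textit{Step 1: signals.} By Lemma \ref{lem:countable} and the tightness of probability measures on Polish spaces, a.e.\ row $W(t,\cdot)$ lies in a union of compact sets $\mathcal K_1,\mathcal K_2,\dots\subset L^1(\mu)$. Put $\rho(t)=1/(2n)$ for the least $n$ with $W(t,\cdot)\in\mathcal K_n$, and $\rho(t)=0$ if there is none. Then $\rho>0$ a.e., and the functions $V_t=\rho(t)W(t,\cdot)$ have a compact closure $\mathcal K$ in $L^1(\mu)$.

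Let $(x_j^*)_{j\ge1}$ be a sequence in the unit ball of $E^*$ that separates points, and put
\[
|x|_*=\sum_{j\ge1}4^{-j}\min\{1,|x_j^*(x)|\}.
\]
This function is weakly continuous, subadditive, at most $\|x\|$, and zero only at $0$. The \textit{signal} of agent $t$ at the aggregate $e=(e_1,e_2)$ is
\[
Y(t,e)=\big|\rho(t)(e_1-\W v(t))\big|_*+\rho(t)|e_2|.
\]
For a profile $f=(f_1,\alpha)$, put $y_f(t)=Y(t,\W f(t))\in[0,1]$. Then $y_f(t)=G_f(V_t)$, where
\[
G_f(w)=\Big|\int w(f_1-v)\,d\mu\Big|_*+\Big|\int w\alpha\,d\mu\Big|.
\]
The functions $G_f$ are uniformly bounded and $2$-Lipschitz on $\mathcal K$. By the Arzel\`a--Ascoli theorem, the family $\{y_f\}$ is totally bounded in the supremum norm.

Put $A=\{v\ne0\}\subset N_0$. The family
\[
\mathcal F=\{2^{-j}V_t\,x_j^*(v(\cdot)):t\in T,\ j\ge1\}
\]
is totally bounded in $L^1(A)$. Let $\psi$ be given by Lemma \ref{lem:oscillation} for $\mathcal F$ and the restrictions of the $y_f$ to $A$. Put $\psi(t,\cdot)=0$ for $t\notin A$.

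\textit{Step 2: utilities.} Write a strategy as $(x,\alpha)$, and call $\alpha$ the \textit{alarm}. Put $\sigma(x)=-1$ if $x=0$ and $\sigma(x)=1$ otherwise. Then $x-v(t)=\sigma(x)v(t)$ for $x\in\{0,2v(t)\}$. Define
\[
Q(t,x,e)=\min\{0,\ \sigma(x)\psi(t,Y(t,e))\}.
\]
Its maximum over $x\in\{0,2v(t)\}$ is $0$. Agents outside $C$ have utility $0$. In case (a), agents in $C$ have utility
\[
U(t,(x,\alpha),e)=Q(t,x,e)-|\alpha-Y(t,e)/8|.
\]
For $t\in C\setminus A$, the strategy set is convex and this utility is concave. So A.3 holds.

In case (b) we need thresholds. Intersect $C$ with a member of $\mathcal U$ and with a set $\{t:V_t\in\mathcal O\}$, where $\mathcal O$ belongs to a countable base of $\mathcal K$. List the nonnull sets obtained in this way as $J_1,J_2,\dots$, repeating each infinitely often. Since $G_f$ is continuous, every nonnull set of the form $C\cap I(D)\cap\{y_f>r\}$ contains infinitely many terms of this list. Choose nonnull $L_n\subset J_n$ with $\mu(L_n)\le2^{-n}/16$. Almost every agent belongs to only finitely many $L_n$. Put $\theta(t)=2^{-n}$ for the largest $n$ with $t\in L_n$, and $\theta(t)=2$ if there is no largest such $n$. Then $\mu(\{\theta\le r\})\le r/8$ for $0\le r\le1$. Agents in $C$ have utility
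\[
U(t,(x,\alpha),e)=(1-\alpha)Q(t,x,e)+\alpha\big(Y(t,e)-\theta(t)\big).
\]
Assumptions A.1--A.2 hold in both cases.

\textit{Step 3: properties of an equilibrium.} Suppose that $f=(f_1,\alpha)$ is an equilibrium. Put $y=y_f$ and $m=\operatorname{ess\,sup}_Cy$. We claim the following.
\begin{enumerate}
\item[(P1)] There is a sign function $\eps$ with $\eps(s)\psi(s,y(s))\ge0$ and $\|f_1-v-\eps v\|\le2\alpha$ a.e.
\item[(P2)] $\alpha=0$ a.e.\ on $\{y=0\}$, and $\int\alpha\,d\mu\le m/8$.
\item[(P3)] For every coalition $D$, if $\alpha=0$ a.e.\ on $I(D)$, then $y=0$ a.e.\ on $C\cap I(D)$.
\end{enumerate}
In case (a), these follow from $Q=0$ and $\alpha=y/8$ on $C$, with $\eps=\sigma(f_1)$.

In case (b), an agent in $C$ chooses $\alpha=1$ if $y>\theta$, and $\alpha=0$ if $y<\theta$. This gives (P2). Where $\alpha=0$ we have $Q=0$, and we take $\eps=\sigma(f_1)$. Where $\alpha=1$, we take a measurable sign with $\eps\psi\ge0$. This gives (P1). If $C\cap I(D)\cap\{y>r\}$ is nonnull for some $r>0$, it contains some $L_n$ with $2^{-n}<r$. On $L_n$ we have $\theta<y$ a.e., and so $\alpha=1$. This gives (P3).

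\textit{Step 4: almost every agent in $C$ has a positive signal.} Put $D=C\cap\{y=0\}$. Since $\rho>0$ a.e., we have $\W\alpha=0$ and $\W(f_1-v)=0$ a.e.\ on $D$. The first identity and Fubini's theorem give $\alpha=0$ a.e.\ on $I(D)$. By (P3), $D$ is autonomous in $C$. By (P1) and (P2), $f_1-v=\eps v$ on $D$. Moreover, $f_1-v=0$ outside $C$. The second identity therefore becomes $\W_D(\eps v)=0$. Since B.2 fails for $C$ and $v$, the coalition $D$ is null. In particular, $m>0$.

\textit{Step 5: the signals contract.} Lemma \ref{lem:oscillation} now applies to $y$ and $\eps$. For every $t$ it gives
\[
\Big|\int V_t\,\eps v\,d\mu\Big|_*\le\sum_{j\ge1}2^{-j}\,\frac m4=\frac m4.
\]
By (P1) and (P2),
\[
y(t)\le\frac m4+3\int\alpha\,d\mu\le\frac{5m}8\qquad\text{for every }t.
\]
This contradicts the definition of $m>0$.
\end{proof}

\subsection{Proofs for undirected graphons}\label{sec:proof-undirected}

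\begin{proof}[Proof of Lemma \ref{lem:undirected}]
Fix $v$. Take a maximal disjoint family of nonnull coalitions $D$ that are autonomous in $T$ and carry signs with $\W_D(\eps v)=0$. The family is countable. If it covers $T$, the signs combine to give (b) for $v$. Otherwise the remainder $C$ is nonnull, and by symmetry it is autonomous in $T$. By maximality, B.2 fails for $C$ and $v$. This proves (a)$\implies$(b) and the last assertion.

For (b)$\implies$(a), apply (b) to $v\one_C$ and take $D=C$. The implication (b)$\implies$(c) is clear. For (c)$\implies$(b), take an extreme point $\varphi$ of the weak$^*$ compact convex set $\{\varphi:|\varphi|\le1,\ \W(\varphi v)=0\}$. If $A=\{v\ne0,\ |\varphi|\le1-\delta\}$ were nonnull for some $\delta>0$, then (c) applied to $v\one_A$ would let us perturb $\varphi$ in both directions. Hence $|\varphi|=1$ a.e.\ on $\{v\neq0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
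The implication (i)$\implies$(ii) is trivial. For (iii)$\implies$(iv), use the function $\one_{A^+}-\one_{A^-}$.

(ii)$\implies$(iii): If $A$ has no such partition, Lemma \ref{lem:undirected} shows that B.2 fails for $v=\frac12\one_A$ and some $C$. Proposition \ref{prop:counter}(b), applied to $v\one_C$, gives a game without equilibria whose strategy sets are subsets of $\{(0,0),(1,0),(0,1)\}$. Give each missing action the utility $\min_{a\in S(t)}U(t,a,e)-1$. The new game has the required common strategy set and still has no equilibrium.

(iv)$\implies$(i): Let $F$ be the common finite set, and let $g$ be a relaxed equilibrium. Consider the families $(p_a)_{a\in F}$ of nonnegative measurable functions with sum one such that
\[
p_a(t)=0\ \text{ whenever }a\notin B(t,\W g(t)),\qquad\W\Big(\sum_ap_aa\Big)=\W g.
\]
They form a nonempty, convex, weak$^*$ compact set. Take an extreme point. Suppose that $p_a,p_b\ge\delta>0$ on a nonnull set $A$, with $a\ne b$. By (iv), there is a nonzero $\varphi\in L^\infty(A)$ with $|\varphi|\le\delta$ and $\W\varphi=0$. Adding $\pm(\varphi,-\varphi)$ to $(p_a,p_b)$ contradicts extremality. So every $p_a$ is an indicator, and $\sum_ap_aa$ is a Nash equilibrium.
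\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:psd}]
For a positive semidefinite graphon, $\int\langle u,\W u\rangle\,d\mu\le0$ implies $\W u=0$ for every $u\in L^2(\mu,\R^d)$. Suppose that $W$ is $\R^d$-solvable. Given a bounded measurable $v$, consider the game with $S(t)=\{\pm v(t)\}$ and $U=-\langle a,e\rangle$. An equilibrium $u=\eps v$ satisfies $\langle u,\W u\rangle\le0$ a.e., so $\W(\eps v)=0$. By Lemma \ref{lem:undirected}, $W$ is $\R^d$-balanced. The converse is Theorem \ref{thm:main}(i).

For the last assertion, fix a coalition $A$ and use the strategy set $\{0,1\}$. Give the agents outside $A$ the utility $-a$, and the agents in $A$ the utility $-(a-\frac12)(e-\frac12\W\one_A(t))$. For an equilibrium $f$, the function $u=f-\frac12\one_A$ satisfies $u\,\W u\le0$ a.e. So $\W u=0$, which gives the partition in Theorem \ref{thm:finite}(iii).
\end{proof}

\subsection{Proof of Proposition \ref{prop:hierarchy}}\label{sec:proof-hierarchy}

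Let $T$ be the product of the unit sphere of $\R^{d+1}$ and countably many copies of $\{-1,1\}^{d+1}$, with the completed product of the uniform measures. This space is isomorphic to the Lebesgue interval up to null sets. Denote its coordinates by $u,\xi_1,\xi_2,\dots$, and let $P$ be the orthogonal projection onto $u^\perp$. Let $(G_k)$ be a sequence of Borel sets that is dense in the measure algebra. Put
\[
m_k=P\xi_k+2^{-k}\one_{G_k}u,\qquad
W(t,s)=\frac12+\frac1{2(d+2)}\sum_{k\ge1}2^{-k}\langle m_k(t),m_k(s)\rangle.
\]
Since $|m_k|^2\le d+2$, this is a positive semidefinite graphon. For scalar $\varphi\in L^2(\mu)$, we have $\W\varphi=0$ if and only if $\int\varphi\,d\mu=0$ and $\int\varphi m_k\,d\mu=0$ for all $k$.

Suppose that $\W(\eps u)=0$ for a sign function $\eps$. Then
\[
0=\int\eps\langle u,m_k\rangle\,d\mu=2^{-k}\int_{G_k}\eps\,d\mu\qquad\text{for all }k,
\]
which is impossible. By Lemma \ref{lem:undirected} and Proposition \ref{prop:psd}, $W$ is not $\R^{d+1}$-solvable.

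We now verify Lemma \ref{lem:undirected}(c) for a nonzero bounded $v:T\to\R^d$. After passing to a basis of the span of its coordinates, we may assume that $v=(v_1,\dots,v_r)$ has linearly independent coordinates, where $1\le r\le d$. Put $A=\{v\ne0\}$. By the Hahn--Banach theorem, it suffices to show that the functions $v_j$ and $v_jm_{k,i}$ do not span a dense subspace of $L^1(A)$.

Let $c$ be a nonzero $(d+1)\times r$ matrix. Then $cv\ne0$ on a nonnull set, while $u$ lies outside the range of $c$ a.e. Hence $Pcv$ is nonzero. By compactness, there is $\kappa>0$ with $\|Pcv\|_2\ge\kappa|c|$ for all $c$, where $|c|$ is the Euclidean norm of the entries.

For a finitely supported sequence of such matrices $(c_k)_{k>n}$, put $\|c\|^2=\sum_k|c_k|^2$. For bounded $v':T\to\R^r$, put
\[
X=\sum_{k>n}\langle c_kv,m_k\rangle,\qquad
Z(v')=\sum_{k>n}\langle Pc_kv',\xi_k\rangle=\sum_{i,l,j}P_{il}v'_j\sum_{k>n}(c_k)_{lj}\xi_{k,i}.
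\]
The inequalities of Khintchine and H\"older give a constant $K$, depending only on $d$, with
\[
\|Z(v')\|_2\le K\|v'\|_4\|c\|,\qquad\|Z(v')\|_4\le K\|v'\|_\infty\|c\|.
\]
Also $|X-Z(v)|\le2^{-n}\|v\|_\infty\|c\|$. Let $v^n$ be the conditional expectation of $v$ given $u,\xi_1,\dots,\xi_n$, so that $v^n\to v$ in $L^4$. By independence, for large $n$,
\[
\|Z(v^n)\|_2^2=\sum_{k>n}\|Pc_kv^n\|_2^2\ge(\kappa-\|v-v^n\|_2)^2\|c\|^2.
\]
We may therefore fix $n$ so large that, for all $(c_k)$,
\[
\|X\|_2\ge\tfrac\kappa2\|c\|,\qquad\|X\|_4\le(K+1)\|v\|_\infty\|c\|.
\]
Since $\|X\|_2\le\|X\|_1^{1/3}\|X\|_4^{2/3}$, the $L^1$ and $L^2$ norms are equivalent on the space of these $X$. Its closure in $L^1(A)$ is thus contained in $L^2(A)$. Adding the span of the finitely many bounded functions $v_j$ and $v_jm_{k,i}$ with $k\le n$ gives a closed subspace that is still contained in $L^2(A)$. Since $A$ is atomless, $L^2(A)\ne L^1(A)$. Hence $W$ is $\R^d$-balanced. \qed

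\subsection{Proof of Proposition \ref{prop:gap}}\label{sec:proof-gap}

Let $T=(0,1]$, $T_j=(2^{-j},2^{1-j}]$ and $H_n=T_1\cup\dots\cup T_n$, with $H_0=\emptyset$. For each $n\ge1$ there is $\kappa_n\in(0,1]$ such that
\begin{equation}\label{eq:cube}
\Big\{\Big(\int_As^{j-1}\varphi(s)\,ds\Big)_{j\le n}:|\varphi|\le1\Big\}\supset[-\kappa_n,\kappa_n]^n
\qquad\text{whenever }\mu(A)\ge1/n.
\end{equation}
Indeed, the set on the left is compact and convex, with support function $c\mapsto\int_A|\sum_jc_js^{j-1}|\,ds$. The function $(c,\zeta)\mapsto\int\zeta|\sum_jc_js^{j-1}|\,ds$ is continuous and positive on the product of the unit sphere and the weak$^*$ compact set $\{0\le\zeta\le1:\int\zeta\,d\mu\ge1/n\}$. So it has a positive minimum, which gives \eqref{eq:cube}.

Put $\omega_1=1$ and $\omega_{n+1}=\omega_n\kappa_n/n^2$, and let $\omega(s)=\omega_i$ on $T_i$. Define
\[
W(t,s)=s^{j-1}\omega(s)\qquad\text{for }t\in T_j.
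\]
Since $W>0$, the only nonnull coalition autonomous in $T$ is $T$. Since polynomials are dense, $\W$ is injective on $L^\infty(\mu)$. Thus B.2 fails for $C=T$ and $v=\frac12$, and Proposition \ref{prop:counter}(b) gives a three-action game with no equilibrium.

It remains to prove that $W$ is $\R$-solvable. Consider a scalar game with $S(t)\subset[-\beta(t),\beta(t)]$, where $\beta$ is integrable. We claim the following. If a relaxed equilibrium $g$ is pure on $H_m$ and is not a Nash equilibrium, then there are $n>m$ and a relaxed equilibrium $g'$ that equals $g$ on $H_m$ and is pure on $H_n$.

Let $a(t)$ and $b(t)$ be the least and greatest elements of $B(t,\W g(t))$. Let $M$ be the set where $g$ is not pure. It is nonnull, and $a<g<b$ on it. Choose $i>m$, $\delta>0$ and a nonnull $A\subset M\cap T_i$ on which $a+\delta\le g\le b-\delta$. Choose
\[
n\ge\max\{i,\ 1/\mu(A),\ 4\|\beta\|_1/\delta\},
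\]
and put $r=2\omega_{n+1}\|\beta\|_1$. Then $2nr\le\delta\omega_i\kappa_n$. Write
\[
L(h)=\Big(\int s^{j-1}\omega(s)h(s)\,ds\Big)_{j\le n}.
\]
This vector lists the aggregates of all agents in $H_n$.

The cube $[-r,r]^n$ lies in a simplex whose vertices $x^0,\dots,x^n$ belong to $[-2nr,2nr]^n$. By \eqref{eq:cube}, there are functions $\varphi^l$ supported on $A$ with $|\varphi^l|\le\delta$ and $L(\varphi^l)=-x^l$. Apply Lyapunov's theorem to $g+\varphi^l$ on $M\cap H_n$. This gives functions $f^l$ on $H_n$ that equal $g$ outside $M$, take values in $\{a,b\}$ on $M$, and satisfy $L((f^l-g)\one_{H_n})=-x^l$.

Choose $\tau$ on $H_n$ as in Section \ref{sec:prelim} for the constant $1$ and the functions $s^{j-1}\omega(f^l-g)$. For a point $x$ of the simplex with barycentric coordinates $\lambda_0,\dots,\lambda_n$, put
\[
f_x=f^l\quad\text{on }\{\lambda_0+\dots+\lambda_{l-1}<\tau\le\lambda_0+\dots+\lambda_l\}.
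\]
The map $x\mapsto f_x$ is continuous into $L^1(H_n)$, and $L((f_x-g)\one_{H_n})=-x$.

For $h\in\mathcal X$, the vector $x(h)=L((h-g)\one_{T\setminus H_n})$ lies in $[-r,r]^n$. Let $J(h)$ equal $f_{x(h)}$ on $H_n$ and $h$ elsewhere. Then $J:\mathcal X\to\mathcal X$ is weakly continuous, and $L(J(h))=L(g)$. By Lemma \ref{lem:relaxed} and the Kakutani--Fan--Glicksberg theorem, there is $h\in\Phi(J(h))$. Put $g'=J(h)$. On $H_n$ we have $\W g'=\W g$, so $g'$ is a pure best response there. Outside $H_n$ we have $g'(t)=h(t)\in\cco B(t,\W g'(t))$. Finally, $g'=g$ on $H_m$, since $M\cap H_m$ is null. This proves the claim.

Start from any relaxed equilibrium with $m=0$, and apply the claim repeatedly. Either the process stops at a Nash equilibrium, or it produces a sequence $(g_k)$ that is eventually constant and pure on each $H_n$. In the second case, let $f$ be its limit. By dominated convergence, $\W g_k\to\W f$ pointwise. Since $B(t,\cdot)$ has a closed graph, $f$ is a Nash equilibrium. \qed

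\end{document}
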